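# Interpolation of entropy numbers by the method of Calderón

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a linear operator between Banach couples $\mathbf X=(X_0,X_1)$ and $\mathbf Y=(Y_0,Y_1)$, and suppose that the entropy numbers of $T:X_0\to Y_0$ are $O(n^{-\alpha})$. We ask whether those of $T:[X_0,X_1]_\theta\to[Y_0,Y_1]_\theta$ are $O(n^{-(1-\theta)\alpha})$. Up to a power of $\log n$, the answer is yes for arbitrary couples when $\alpha>1$. For every $0<\alpha<1$ we give an example in which half of the exponent is lost. Type assumptions on $X_0$ and $Y_0^*$ lower the threshold, and there are corresponding two-sided results.

## 1. Introduction

Throughout, $\mathbf X=(X_0,X_1)$ and $\mathbf Y=(Y_0,Y_1)$ are couples of complex Banach spaces, and $T:\mathbf X\to\mathbf Y$ is a linear operator which is bounded from $X_j$ to $Y_j$ for $j=0,1$. For $0<\theta<1$ we abbreviate Calderón's space $[X_0,X_1]_\theta$ to $X_\theta$. For $0\le s\le1$ we write $T_s$ for $T$ regarded as an operator from $X_s$ to $Y_s$.

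The problem of whether $T_\theta$ inherits compactness from $T_0$ goes back to Calderón [5]. Cwikel and Kalton [9] proved that it does under several structural hypotheses, for instance when $X_0$ is a UMD-space or when $Y_0=[Z,Y_1]_\eta$ for some space $Z$. For the real method no hypothesis is needed [7], [8]. Later work is surveyed in [10]. A preprint of Pustylnik [24] announces a general affirmative answer, while the more recent paper [17] lists the problem as open. Nothing below depends on its status.

In approximation theory and spectral theory one needs to know *how* compact $T_\theta$ is. The standard measure is the decay of the entropy numbers $e_n(T_\theta)$, and our subject is the quantitative form of the problem.

**Question 1.** *Suppose that $e_n(T_j)=O(n^{-\alpha_j})$ for $j=0,1$, where $\alpha_j\ge0$. Must $e_n(T_\theta)$ decay like $n^{-\alpha_\theta}$, where $\alpha_\theta=(1-\theta)\alpha_0+\theta\alpha_1$?*

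The case $\alpha_1=0$ is the one-sided setting of [9]. If $X_0=X_1$ or $Y_0=Y_1$, the answer is yes, by the classical inequality
$$e_{m+n-1}(T_\theta)\le C\,e_m(T_0)^{1-\theta}e_n(T_1)^\theta$$
(see [21, §12.1] and [12, §1.3]). Edmunds and Netrusov [11] showed that for the real method this inequality can fail when both couples are nontrivial. For the complex method, Szwedek [25] obtained an estimate of this kind when all four spaces are Hilbert spaces; see also [18]. We know of no earlier estimate for general couples, and of no example with a loss in the exponent.

We show that the answer changes at the exponent $1$. The affirmative statements below hold up to a power of $\log n$.

(i) The answer is yes for arbitrary couples if each $\alpha_j$ is either $0$ or greater than $1$.

(ii) The answer is no whenever $\alpha_0,\alpha_1<1$ are not both zero. The decay of $e_n(T_\theta)$ can be as slow as $n^{-\alpha_\theta/2}(\log n)^{-2}$.

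(iii) If $X_j$ has type $p$ and $Y_j^*$ has type $q$, then the condition $\alpha_j>1$ in (i) can be relaxed to $\alpha_j>1/p+1/q-1$.

(iv) Between two interior points of the scale the answer is yes for all couples and all exponents.

Thus (i) and (ii) settle the one-sided question for every $\alpha_0\ne1$. At $\alpha_0=1$ the counterexample survives if one allows a logarithmic factor in the hypothesis. In particular $T_\theta$ is compact whenever $e_n(T_0)=O(n^{-\alpha})$ for some $\alpha>1$, with no condition on any of the four spaces.

The proof compares entropy numbers with certain determinants, to which the three lines theorem applies. Determinants of a related kind, the Grothendieck numbers, appear in [20] and [14]. The main step, Lemma 5, recovers the entropy numbers from our determinants with no loss in the exponent, and it is there that the threshold arises. For sets in Hilbert space, estimates in this spirit are due to Milman and Pisier [19]. Our variational argument is modelled on the lemma of Lewis [16] and its use in [13], and was suggested in part by Bobkov's Gaussian position [3].

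Here are the definitions and standard facts that we need.

*1. Calderón's complex method*

We work on the strip $\Sigma=\{z:0\le\Re z\le1\}$. The space $\mathcal F(\mathbf X)$ consists of the bounded continuous functions $f:\Sigma\to X_0+X_1$, analytic in the interior, for which $t\mapsto f(j+it)$ belongs to $C_0(\mathbb R,X_j)$. Its norm is $\max_j\sup_t\|f(j+it)\|_{X_j}$, and $X_\theta=\{f(\theta):f\in\mathcal F(\mathbf X)\}$ carries the quotient norm.

The following facts are in [5] and [2, Chapter 4]. Finite sums of scalar functions times vectors of $X_0\cap X_1$ are dense in $\mathcal F(\mathbf X)$. The spaces $X_\theta$ do not change if each $X_j$ is replaced by the closure of $X_0\cap X_1$ in it, which makes the couple *regular*. If $\mathbf Y$ is regular, then $Y_\theta^*$ is isometric to the space $[Y_0^*,Y_1^*]^\theta$ of Calderón's second method, which contains $[Y_0^*,Y_1^*]_\theta$ contractively.

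*2. Entropy numbers*

For $R:E\to F$, the number $e_n(R)$ is the infimum of those $\varepsilon$ for which $R(B_E)$ can be covered by $2^{n-1}$ balls of radius $\varepsilon$. We have $e_1(R)=\|R\|$, and we use without comment the inequalities
$$e_{m+n-1}(RS)\le e_m(R)e_n(S),\qquad e_{m+n-1}(R+S)\le e_m(R)+e_n(S).$$
If $e_n(R)>\varepsilon$, then $R(B_E)$ contains $2^{n-1}+1$ points at mutual distances greater than $\varepsilon$. Conversely, the existence of such points implies $e_n(R)\ge\varepsilon/2$. Replacing $F$ by a closed subspace containing the range at most doubles $e_n(R)$.

*3. Type and Gaussian norms*

A space has type $p\in[1,2]$ if $\mathbb E\|\sum\pm x_i\|\le C(\sum\|x_i\|^p)^{1/p}$ for all finite sequences and independent random signs. Every space has type $1$, and type passes to subspaces and quotients.

We write $R'$ for the Banach space adjoint, identifying $\ell_2^d$ with its dual by the standard bilinear form. Let $g$ be a standard complex Gaussian vector in $\ell_2^d$. For $W:\ell_2^d\to E$ and $v:E\to\ell_2^d$ put
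$$\ell(W)=(\mathbb E\|Wg\|^2)^{1/2},\qquad \ell^*(v)=\sup\{|\operatorname{tr}(vW)|:\ell(W)\le1\}.$$
Both are norms which dominate the operator norm. Neither increases under composition with contractions, on either side.

## 2. Some preliminary results

We first collect some known estimates.

**Lemma 1.** *(i) For $W:\ell_2^d\to E$, both $e_k(W)$ and $e_k(W')$ are at most $Ck^{-1/2}\ell(W)$.*

*(ii) If $\dim E=m$ and $v:E\to\ell_2^d$, then $\ell(v')\le C\log(m+1)\,\ell^*(v)$.*

*(iii) If $W$ is an operator on $\ell_2^d$ with singular values $s_i$, then $|\det W|^{1/d}\le3e_{3d}(W)$. The image of the unit ball can be covered by $\prod_{s_i>1}(3s_i)^2$ balls of radius $2$.*

*(iv) Suppose that $E$ has type $p$ and $F^*$ has type $q$. If $N\ge2$ and $Q:\ell_1^N\to E$, $J:F\to\ell_\infty^N$ are contractions, then*
$$e_k(Q)\le C(k^{-1}\log N)^{1-1/p},\qquad e_k(J)\le C(k^{-1}\log N)^{1-1/q}.$$
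*The constants are absolute in (i) and (ii). In (iv) they depend only on $p$, $q$ and the type constants.*

*Proof.* Part (i) is Sudakov's inequality together with its dual form, and (ii) is Pisier's bound for the $K$-convexity constant; see [23, Chapters 2, 3 and 5]. The sources cited in this proof treat real spaces. Forgetting the complex structure changes only the constants.

The first assertion of (iii) is a comparison of volumes. For the second, the image lies within distance $1$ of the ellipsoid with semiaxes $s_i>1$. By volume, a $1$-separated subset of that ellipsoid has at most $\prod_{s_i>1}(3s_i)^2$ points.

The estimate for $Q$ is Maurey's lemma [6]. The estimate for $J$ is trivial if $q=1$. If $q>1$, then $F^*$ is $K$-convex [22]. The duality theorem of [4] (see also [1]) then gives $\sup_kk^se_k(J)\le C\sup_kk^se_k(J')$ for $s=1-1/q$, and we apply Maurey's lemma to $J'$. ∎

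From now on an $N\times N$ matrix is regarded as an operator from $\ell_1^N$ to $\ell_\infty^N$, so its norm is the largest modulus of an entry. Call a matrix function $S$ on $\Sigma$ *admissible* if it is continuous, analytic in the interior, and satisfies $\|S(z)\|\le1$.

**Lemma 2.** *Let $\mathbf X$ and $\mathbf Y$ be regular and $\|T_0\|,\|T_1\|\le1$. Suppose that $0<\theta<1$ and $0<\varepsilon<e_n(T_\theta)$, and put $N=4^n$. Then there is an admissible $N\times N$ matrix function $S$ such that*

*(a) $e_n(S(\theta))\ge\varepsilon/2$;*

*(b) for each $z=s+it\in\Sigma$ there are contractions $Q:\ell_1^N\to X_s$ and $J:Y_s\to\ell_\infty^N$ with $S(z)=JT_sQ$.*

*Proof.* For $y\in Y_0\cap Y_1$ we claim that
$$\|y\|_{Y_\theta}=\sup\{|\langle y,g(\theta)\rangle|:g\in B_{\mathcal F(Y_0^*,Y_1^*)}\}.\tag{1}$$
We use a device from the proof of Theorem 11 of [9]. A functional of norm less than $1$ on $Y_\theta$ is the derivative at $\theta$ of a function $h$ in the unit ball of the class defining the second method. The functions
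$$g_\nu(z)=-i\nu\,e^{(z^2-1)/\nu}\big(h(z+i/\nu)-h(z)\big)$$
lie in $B_{\mathcal F(Y_0^*,Y_1^*)}$, and $g_\nu(\theta)$ converges to that derivative in $Y_0^*+Y_1^*$. This proves (1).

Choose $2^{n-1}+1$ points of $B_{X_\theta}$ whose images are at mutual distances greater than $\varepsilon$. By density we may assume that they have the form $f_k(\theta)$, where $f_k\in B_{\mathcal F(\mathbf X)}$ takes values in a finite-dimensional subspace of $X_0\cap X_1$. For each pair $k<k'$, (1) provides a function $g$ with
$$|\langle Tf_k(\theta)-Tf_{k'}(\theta),g(\theta)\rangle|>\varepsilon.$$
Enumerate these functions as $g_l$. Add zero functions so that both lists have length $N$, and set $S(z)_{lk}=\langle Tf_k(z),g_l(z)\rangle$.

The first $2^{n-1}+1$ columns of $S(\theta)$ are $\varepsilon$-separated, which gives (a). Part (b) holds because $f_k(z)\in B_{X_s}$ and $g_l(z)\in B_{Y_s^*}$. It also shows that $\|S(z)\|\le1$. ∎

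The next lemma transfers entropy estimates from two interior lines to a point between them. The idea of bounding entropy by sampling an analytic function goes back to [15].

**Lemma 3.** *Let $a\ge0$, $\rho>0$, $n\ge3$ and $0<\sigma\le s_0<\theta<s_1\le1-\sigma$. Assume that $|\theta-s_j|\ge\rho$, and write $\theta=(1-\eta)s_0+\eta s_1$. There is a positive integer $L\le C\sigma^{-1}(\log n)^{3/2}$ with the following property. If $S$ is admissible, $n^{-a}\le\varepsilon_j\le1$, and $e_k(S(s_j+it))\le\varepsilon_j$ for all real $t$ and $j=0,1$, then*
$$e_{Lk}(S(\theta))\le C\varepsilon_0^{1-\eta}\varepsilon_1^\eta.$$
*Here $C$ depends only on $a$ and $\rho$.*

*Proof.* Put $\lambda=(\varepsilon_0/\varepsilon_1)^{1/(s_1-s_0)}$. Then $n^{-a/\rho}\le\lambda\le n^{a/\rho}$, and
$$\lambda^{s_j-\theta}\varepsilon_j=\varepsilon_0^{1-\eta}\varepsilon_1^\eta\ge n^{-a}\qquad(j=0,1).$$
Let $b=1+a+a/\rho$ and $\omega=b\sigma^{-1}\log n$, and define
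$$w(z)=\frac1{1-e^{\omega(s_0-z)}}-\frac1{1-e^{\omega(s_1-z)}},\qquad G(z)=\frac{\lambda^{z-\theta}e^{(z-\theta)^2}}{z-\theta}\,S(z).$$
The poles of $w$ are the points $z_{jl}=s_j+2\pi il/\omega$, $l\in\mathbb Z$, with residues $(-1)^j/\omega$. We have $w(\theta)>1$. On the boundary of $\Sigma$ we have $|w|\le4n^{-b}$, and on the horizontal lines midway between the poles we have $|w|\le2$. For $s\in\{0,s_0,s_1,1\}$,
$$\|G(s+it)\|\le C\lambda^{s-\theta}e^{-t^2}.$$
Apply the residue theorem to $wG$ on rectangles exhausting $\Sigma$. This gives
$$\Big\|w(\theta)S(\theta)+\sum_{j,l}\frac{(-1)^j}\omega G(z_{jl})\Big\|\le Cn^{a/\rho-b}\le Cn^{-a}.$$
The terms with $|\Im z_{jl}|>(b\log n)^{1/2}$ also have total norm at most $Cn^{-a}$. Let $L$ be the number of remaining terms, so that $L\le C\omega(\log n)^{1/2}$. We obtain
$$S(\theta)=\sum c_{jl}S(z_{jl})+R,\qquad\|R\|\le Cn^{-a},\qquad\sum_l|c_{jl}|\le C\lambda^{s_j-\theta},$$
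where the sum has $L$ terms. Hence $e_{Lk}(S(\theta))\le\sum|c_{jl}|\varepsilon_j+\|R\|$, and the result follows. ∎

It remains to pass from the boundary of $\Sigma$ to a nearby interior line. For an operator $S:E\to F$ between finite-dimensional spaces, put
$$\delta_d(S)=\sup|\det(vSu)|^{1/d},$$
where $u:\ell_2^d\to E$ and $v:F\to\ell_2^d$ range over the operators with $\ell^*(u')\le1$ and $\ell^*(v)\le1$. Note that $\delta_d(S)\le\|S\|=\delta_1(S)$.

**Lemma 4.** *Let $\beta>1$, and let $S:\ell_1^N\to\ell_\infty^N$ satisfy $e_k(S)\le Kk^{-\beta}$ for all $k$. Then*
$$\delta_d(S)\le CKd^{-1-\beta}\log^2(d+1),$$
*where $C$ depends only on $\beta$.*

*Proof.* We may take $K=1$. We first show that for each $m$ there is a matrix $R$ of rank less than $m$ with
$$\|S-R\|\le2m\,e_m(S).\tag{2}$$
This is essentially an inequality of Pietsch [21, §12.3].

Perform Gaussian elimination on $S$, always pivoting on an entry of largest modulus. After $k-1$ steps we have subtracted a matrix of rank less than $k$, and the norm of the remainder is the modulus of the $k$th pivot $\pi_k$. If the remainder vanishes in fewer than $m$ steps, take $R=S$. Otherwise $|\pi_1\cdots\pi_m|=|\det\Delta|$ for an $m\times m$ submatrix $\Delta$. Since $B_{\ell_1^m}\supset m^{-1}B_{\ell_\infty^m}$, a comparison of volumes gives
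$$|\det\Delta|^{1/m}\le2m\,e_m(\Delta)\le2m\,e_m(S).$$
Stopping just before the smallest of these pivots proves (2).

Take $m=\lceil d^{(\beta+1)/(\beta-1)}\rceil$, so that $\|S-R\|\le2d^{-1-\beta}$. Factor $R=\iota R_0\kappa$, where $\kappa$ is the quotient map onto $\ell_1^N/\ker R$ and $\iota$ is the inclusion of the range of $R$. Then $e_d(R_0)\le2e_d(R)\le6d^{-\beta}$.

Let $u,v$ be as in the definition of $\delta_d$. The two intermediate spaces have dimension less than $m$. So Lemma 1(ii) bounds $\ell(\kappa u)$ and $\ell((v\iota)')$ by $C\log(d+1)$. By Lemma 1(i) and (iii),
$$\tfrac13|\det(vSu)|^{1/d}\le e_d(v\iota)\,e_d(R_0)\,e_d(\kappa u)+\|S-R\|\le Cd^{-1-\beta}\log^2(d+1).\qquad∎$$

The converse is the heart of the matter.

**Lemma 5.** *Let $\dim E=\dim F=N$ and $\gamma>2$. If $S:E\to F$ satisfies $\delta_d(S)\le Kd^{-\gamma}$ for $1\le d\le N$, then*
$$e_n(S)\le CKn^{1-\gamma}\quad\text{for all }n.$$
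*The constant $C$ depends only on $\gamma$, and is bounded when $\gamma$ stays in a compact subset of $(2,\infty)$.*

*Proof.* Both $\delta_d$ and $e_n$ are continuous in $S$, so we may assume that $S$ is invertible. Fix $n$ and rescale $S$ so that
$$\delta_d(S)\le(n/d)^\gamma\qquad(1\le d\le N).\tag{3}$$
It suffices to prove that $e_{C_1n}(S)\le Cn$ for some integer $C_1$. The indices below $C_1$ are covered by the equality $\|S\|=\delta_1(S)$.

Choose an integer $m$ such that $\tau=2m\gamma/(4m+1)>1$. For an operator $M$ on $\ell_2^N$ with singular values $s_i$, put
$$\varphi(M)=\frac1{2m}\log\det\big(I+(MM^*)^m\big)=\frac1{2m}\sum_i\log(1+s_i^{2m}).$$
Among all factorizations $S=BMA$, with $A:E\to\ell_2^N$ and $B:\ell_2^N\to F$, we minimize
$$\ell(A')+\ell(B)+\varphi(M).$$
On a sublevel set $A$, $B$ and $M$ are all bounded, so the minimum is attained. All three factors are invertible because $S$ is.

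Absorbing unitary operators into $A$ and $B$, we may assume that $M=\operatorname{diag}(s_i)$ with $s_1\ge\dots\ge s_N>0$. Let
$$t_i=\frac{s_i^{2m}}{1+s_i^{2m}},\qquad D=\operatorname{diag}(t_i).$$
Differentiating $\log\det$, we find that for every operator $Z$ on $\ell_2^N$ and real $h\to0$,
$$\varphi\big((I+hZ)^{-1}M\big)=\varphi(M)-h\,\Re\operatorname{tr}(DZ)+O(h^2).$$
The same expansion holds for $\varphi(M(I+hZ)^{-1})$, since $\varphi$ is invariant under taking Hilbert space adjoints.

Replace $B$ by $B+hW$ and $M$ by $(I+hB^{-1}W)^{-1}M$, where $h>0$ and $W:\ell_2^N\to F$. Since $\ell(B+hW)\le\ell(B)+h\ell(W)$, minimality gives
$$\Re\operatorname{tr}(DB^{-1}W)\le\ell(W).$$
Thus $v=DB^{-1}$ satisfies $\ell^*(v)\le1$. For $W=-B$ we have exactly $\ell(B+hW)=(1-h)\ell(B)$, and minimality gives $\ell(B)\le\operatorname{tr}D$. Varying $A$ in the same way shows that $u=A^{-1}D$ satisfies $\ell^*(u')\le1$, and that $\ell(A')\le\operatorname{tr}D$.

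Now $vSu=DMD=\operatorname{diag}(t_i^2s_i)$. Compressing to the first $d$ coordinates and using (3), we obtain
$$\prod_{i\le d}t_i^2s_i\le(n/d)^{\gamma d}\qquad(1\le d\le N).\tag{4}$$
We draw two conclusions from this.

First, $t_i^2s_i$ is nonincreasing in $i$, so $t_d^2s_d\le(n/d)^\gamma$. Since $s_d\ge t_d^{1/(2m)}$, it follows that $t_d\le(n/d)^\tau$. As $t_d\le1$ and $\tau>1$,
$$\operatorname{tr}D\le n+\sum_{d>n}(n/d)^\tau\le Cn.$$
By Lemma 1(i), $e_n(A)$ and $e_n(B)$ are therefore at most $C\sqrt n$.

Second, let $k$ be the number of $s_i$ which exceed $1$, and suppose that $k\ge1$. For $i\le k$ we have $t_i\ge1/2$, so (4) gives
$$1\le\prod_{i\le k}s_i\le4^k(n/k)^{\gamma k}.$$
Hence $k\le2n$, and the product is at most $16^ne^{\gamma n}$. By Lemma 1(iii), $e_{C_2n}(M)\le2$ for a suitable integer $C_2$. This is also true if $k=0$.

Altogether,
$$e_{(C_2+2)n}(S)\le e_n(B)\,e_{C_2n}(M)\,e_n(A)\le Cn.$$
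One value of $m$ serves for all $\gamma$ in a compact subset of $(2,\infty)$, so the constants are uniform there. ∎

**Lemma 6.** *Let $\beta>1$ and $K\ge1$. Suppose that $S$ is admissible and that $e_k(S(it))\le Kk^{-\beta}$ for all $k$ and all real $t$. Then, for $0<\sigma\le(\beta-1)/(2\beta+4)$,*
$$e_k(S(\sigma+it))\le CK\sigma^{-2}k^{-\beta+(\beta+2)\sigma},$$
*where $C$ depends only on $\beta$.*

*Proof.* Since $\log^2(d+1)\le9\sigma^{-2}d^\sigma$, Lemma 4 gives
$$\delta_d(S(it))\le CK\sigma^{-2}d^{-1-\beta+\sigma}.$$
Also $\delta_d(S(1+it))\le1$. For fixed $u$ and $v$, apply the three lines theorem to the bounded analytic function $\det(vS(z)u)$. Taking the supremum over $u$ and $v$ yields
$$\delta_d(S(\sigma+it))\le CK\sigma^{-2}d^{-\gamma},\qquad\gamma=1+\beta-(\beta+2)\sigma.$$
This $\gamma$ lies between $(\beta+3)/2$ and $\beta+1$, so Lemma 5 applies with a constant depending only on $\beta$. ∎

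## 3. The main results

Our first theorem contains statements (i) and (iii) of the introduction. The choice $p_j=q_j=1$ imposes no condition on the spaces.

**Theorem 7.** *Let $T:\mathbf X\to\mathbf Y$. For $j=0,1$, suppose that $X_j$ has type $p_j$, that $Y_j^*$ has type $q_j$, and that $e_n(T_j)\le K_jn^{-\alpha_j}$ for all $n$, where $K_j>0$ and*
$$\alpha_j=0\qquad\text{or}\qquad\alpha_j>\frac1{p_j}+\frac1{q_j}-1.$$
*Then, for $0<\theta<1$ and all $n$,*
$$e_n(T_\theta)\le CK_0^{1-\theta}K_1^\theta\,n^{-\alpha_\theta}\log^c(n+1),\qquad c=5+3\max(\alpha_0,\alpha_1).$$
*The constant $C$ depends only on $\theta$, the exponents and the type constants.*

*Proof.* Rescaling the norms of $Y_0$ and $Y_1$, we may assume that $K_0=K_1=1$. In particular $\|T_j\|\le1$. We may also pass to regular couples. This preserves the type hypotheses and $T_\theta$, and at most doubles $e_n(T_j)$.

It is enough to treat large $n$. Put $\sigma=1/\log n$, $s_0=\sigma$ and $s_1=1-\sigma$. Let $L$ be given by Lemma 3 with $a=\max(\alpha_0,\alpha_1)$ and $\rho=\frac12\min(\theta,1-\theta)$. Thus $L\le C(\log n)^{5/2}$. Put $k=\lfloor n/L\rfloor$. Given $0<\varepsilon<e_n(T_\theta)$, take $S$ as in Lemma 2.

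Suppose that $\alpha_j>0$, and set
$$\tau_j=2-\frac1{p_j}-\frac1{q_j}\in[0,1],\qquad\beta_j=\alpha_j+\tau_j.$$
Our hypothesis says that $\beta_j>1$. The matrices have size $4^n$, so Lemma 2(b) and Lemma 1(iv) give
$$e_{3m}(S(j+it))\le Cm^{-\alpha_j}(n/m)^{\tau_j}.$$
Hence $e_m(S(j+it))\le Cn^{\tau_j}m^{-\beta_j}$ for all $m$.

Apply Lemma 6 to $S(z)$ if $j=0$, and to $S(1-z)$ if $j=1$. Since $k^\sigma\le e$, we obtain
$$e_k(S(s_j+it))\le C(\log n)^2n^{\tau_j}k^{-\beta_j}\le Cn^{-\alpha_j}(\log n)^c.$$
The final bound is trivial if $\alpha_j=0$. So in either case the hypothesis of Lemma 3 holds with
$$\varepsilon_j=\min\big(1,\,Cn^{-\alpha_j}(\log n)^c\big),\qquad C\ge1.$$
The number $\eta=(\theta-\sigma)/(1-2\sigma)$ differs from $\theta$ by at most $2/\log n$. Therefore
$$\varepsilon/2\le e_n(S(\theta))\le e_{Lk}(S(\theta))\le C\varepsilon_0^{1-\eta}\varepsilon_1^\eta\le Cn^{-\alpha_\theta}(\log n)^c.$$
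Letting $\varepsilon$ increase to $e_n(T_\theta)$ finishes the proof. ∎

**Corollary 8.** *Suppose that $T:\mathbf X\to\mathbf Y$ and $e_n(T_0)=O(n^{-\alpha})$. Then $T_\theta$ is compact, with*
$$e_n(T_\theta)=O\big(n^{-(1-\theta)\alpha}(\log n)^{5+3\alpha}\big),$$
*in each of the following cases, whatever the spaces $X_1$ and $Y_1$ may be:*

*(a) $\alpha>1$;*

*(b) $\alpha>1/2$, and $X_0$ or $Y_0$ is a Hilbert space;*

*(c) $\alpha>0$, and $X_0$ and $Y_0^*$ both have type $2$.*

*Proof.* Take $\alpha_1=0$ in Theorem 7. ∎

Away from the endpoints there is no threshold. The following is a quantitative counterpart of the results on extrapolation of compactness in [8].

**Theorem 9.** *Let $T:\mathbf X\to\mathbf Y$ and $0<s_0<\theta<s_1<1$, with $\theta=(1-\eta)s_0+\eta s_1$. Suppose that $e_n(T_{s_j})=O(n^{-\alpha_j})$ with $\alpha_j\ge0$, and let $a=\max(\alpha_0,\alpha_1)$. Then*
$$e_n(T_\theta)=O\big(n^{-(1-\eta)\alpha_0-\eta\alpha_1}(\log n)^{3a/2}\big).$$
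*Consequently $\sup\{\alpha:e_n(T_\theta)=O(n^{-\alpha})\}$ is a concave function of $\theta\in(0,1)$.*

*Proof.* Assume as before that the couples are regular and that $\|T_j\|\le1$. Take $S$ from Lemma 2. By part (b) of that lemma, $e_k(S(s_j+it))\le e_k(T_{s_j})$. Now use Lemma 3 with $\sigma=\min(s_0,1-s_1)$, $k=\lfloor n/L\rfloor$ and $\varepsilon_j=\min(1,Ck^{-\alpha_j})$. ∎

We turn to the counterexample, for which we need two further lemmas. For a complex measure $\lambda$ on the grid $\{1,\dots,P\}\times\{1,\dots,N\}$, let
$$V\lambda(\mu,i)=\lambda\big([1,\mu]\times[1,i]\big).$$

**Lemma 10.** *For every integer $m\ge2$, the measures of total variation at most $1$ can be divided into at most $2^{Cm(\log(PN)+\log^5m)}$ classes, so that $\|V\lambda-V\tilde\lambda\|_\infty\le C/m$ whenever $\lambda$ and $\tilde\lambda$ are in the same class. The constant is absolute.*

*Proof.* On each axis, mark the first points at which the cumulative marginal of $|\lambda|$ reaches $1/m,2/m,\dots,1$, as far as these exist. The marked points and the gaps between them partition the axis into at most $2m+1$ intervals. Each gap has marginal mass at most $1/m$. There are at most $((P+1)(N+1))^m$ possible pairs of partitions.

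Index the resulting cells by $\{1,\dots,2^h\}^2$, where $h=\lceil\log_2(2m+1)\rceil$, adding empty cells if necessary. Up to a set of $|\lambda|$-measure at most $2/m$, every quadrant $[1,\mu]\times[1,i]$ is a quadrant of whole cells. A quadrant of cells is a disjoint union of at most $(h+1)^2$ dyadic rectangles of cells.

Let $\eta=m^{-1}(h+1)^{-2}$. There are $(h+1)^2$ shapes of dyadic rectangle, and distinct rectangles of the same shape are disjoint. Hence at most $m(h+1)^4$ dyadic rectangles $R$ satisfy $|\lambda(R)|\ge\eta$. Record these rectangles, together with $\lambda(R)$ rounded to within $\eta$. Each record takes $O(h)$ binary digits.

Put two measures in the same class if they have the same partitions and the same records. Their values on any dyadic rectangle then differ by at most $2\eta$, so their values on any quadrant differ by at most $6/m$. ∎

The next construction exploits the fact that the Riesz projection has norm of order $\log N$ on trigonometric polynomials of degree $N$ with the uniform norm.

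**Lemma 11.** *For each integer $r\ge2$ there are finite-dimensional couples and an operator $T$ between them such that*
$$e_n(T_j)\le C\min\Big(1,\frac{r+\log^5n}n\Big)\qquad(j=0,1;\ n\ge1),$$
*with an absolute constant $C$, while $e_{r^2}(T_\theta)\ge1/8$ whenever $0<\theta<1$ and $r\ge r(\theta)$.*

*Proof.* Put $N=2^r$ and $P=2^{r^2}$, and let $\Omega=\{1,\dots,P\}\times\mathbb R/2\pi\mathbb Z$. Let $Y$ be the space of functions on $\Omega$ which are trigonometric polynomials of degree less than $N$ on each of the $P$ circles, with the supremum norm. Let $X=Y^*$ and $\Lambda=\dim Y$.

The unit ball of $X$ is the absolutely convex hull of the point evaluations. A kernel $K\in Y\otimes Y$ defines an operator $X\to Y$, of norm $\sup|K|$, which takes evaluation at $(\nu,y)$ to $K(\,\cdot\,;\nu,y)$.

*The couples.* Let $U(z):Y\to Y$ multiply the function $e^{ikx}$ on the $\mu$th circle by $e^{\Lambda\mu kz}$. This is an entire group of operators. Each $U(it)$ is an isometry, since it rotates every circle. Define
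$$\|f\|_{Y_s}=\|U(s)f\|_Y,\qquad\|\xi\|_{X_s}=\|U(-s)'\xi\|_X.$$
Multiplication by $U(z)$ maps $\mathcal F(Y_0,Y_1)$ isometrically onto $\mathcal F(Y,Y)$. Hence $[Y_0,Y_1]_\theta=Y_\theta$ isometrically, and likewise for $\mathbf X$.

Up to isometries, $K:X_s\to Y_s$ is the operator $K[s]=U(s)KU(s)':X\to Y$. Its kernel is obtained by multiplying the term $e^{ik(x-y)}$ of $K(\mu,x;\nu,y)$ by $e^{\Lambda k(\mu-\nu)s}$.

*The operator.* For $1\le k\le N$ let $c_k=(1-k/N)/(rk)$, and put
$$a(x)=\sum_kc_k\cos kx,\qquad b(x)=\sum_kc_k\sin kx.$$
Then $1/2\le a(0)=\sum c_k\le1$. The derivative of $2rb$ is the Fejér kernel minus $1$. The derivative of $ra$ is bounded by $\min(N,\pi/|x|)$ on $[-\pi,\pi]$, by Abel summation. Thus each of the functions $\psi=a$ and $\psi=rb$ satisfies
$$\sup|\psi|+\operatorname{Var}\psi\le C,\qquad\operatorname{Lip}\psi\le N.\tag{5}$$
Define
$$K_0=1_{\mu=\nu}\,a(x-y),\qquad K_\pm=1_{\mu\ne\nu}\sum_kc_k\,e^{\pm ik\operatorname{sgn}(\mu-\nu)(x-y)}.$$
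Then $K_0[s]=K_0$, and for $s\ge0$ both $K_-[s]$ and $K_+[-s]$ have norm at most $e^{-\Lambda s}$. Let $T=K_0+K_-+K_+[-1]$, so that
$$T[s]=K_0+K_-[s]+K_+[s-1].$$

*The interior.* Consider the values of $T[\theta]$ at the pairs of points $(\mu,0)$, $(\nu,0)$. They equal $a(0)\ge1/2$ if $\mu=\nu$. Otherwise they have modulus at most $e^{-\Lambda\theta}+e^{-\Lambda(1-\theta)}$, which is at most $1/4$ for large $r$. So the images of the $2^{r^2}$ evaluations at the points $(\nu,0)$ are at mutual distances at least $1/4$. Hence $e_{r^2}(T_\theta)\ge1/8$.

*The endpoints.* The operators $T[0]$ and $T[1]$ differ from $K_0+K_-$ and $K_0+K_+$, respectively, by operators of norm at most $e^{-\Lambda}$. Since $\dim Y=\Lambda$, the $n$th entropy numbers of these errors are at most $Ce^{-\Lambda}2^{-n/(2\Lambda)}\le C/n$. The essential point is the identity
$$K_0+K_\pm=G_1\pm\frac ir\,G_2,\qquad G_1=a(x-y),\qquad G_2=\operatorname{sgn}(\mu-\nu)\,rb(x-y).$$
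The kernel $G_1$ does not distinguish between the circles, and $G_2$ carries the small factor $1/r$. Both have bounded norm.

Fix $m\ge2$. Represent an element of $B_X$ by a finitely supported measure of total variation at most $1$, and move its atoms to a grid of $Nm$ equally spaced points on each circle. By (5), this changes the images under $G_1$ and $G_2$ by at most $C/m$.

For a measure $\lambda$ on the grid $\{1,\dots,P\}\times\{1,\dots,Nm\}$, we have
$$\sum_\nu\sum_{i'\le i}\operatorname{sgn}(\mu-\nu)\lambda(\nu,i')=V\lambda(\mu-1,i)+V\lambda(\mu,i)-V\lambda(P,i),$$
where $V\lambda(0,i)=0$. Summation by parts in $i$, together with (5), gives $\|G_2\lambda\|\le C\|V\lambda\|_\infty$. Similarly $\|G_1\lambda\|\le C\|V\bar\lambda\|_\infty$, where $\bar\lambda$ is the marginal of $\lambda$ on $\{1,\dots,Nm\}$, regarded as a grid with one row.

Lemma 10 now shows that $e_n(G_1)\le C/m$ for $n\ge Cm(r+\log^5m)$, and that $e_n(G_2)\le C/m$ for $n\ge Cm(r^2+\log^5m)$. Choose $m$ as large as possible, and use the norm bound if no $m\ge2$ qualifies. We get
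$$e_n(G_1)\le C\,\frac{r+\log^5n}n,\qquad e_n(G_2)\le C\,\frac{r^2+\log^5n}n.$$
Combining these bounds with the one for the errors proves the lemma. ∎

**Theorem 12.** *Let $0\le\alpha_0,\alpha_1<1$. There are regular couples $\mathbf X$, $\mathbf Y$ and an operator $T:\mathbf X\to\mathbf Y$ such that $e_n(T_j)=O(n^{-\alpha_j})$ for $j=0,1$, but, for every $0<\theta<1$ and all $n$,*
$$e_n(T_\theta)\ge c(\theta)\,n^{-\alpha_\theta/2}\log^{-2}(n+1),\qquad c(\theta)>0.$$
*The value $\alpha_j=1$ is also allowed, provided that the corresponding upper bound is read as $O(n^{-1}\log^5n)$.*

*Proof.* For $h\ge1$ let $T^h:\mathbf X^h\to\mathbf Y^h$ be given by Lemma 11 with $r=2^h$. Multiply the norm of $Y_j^h$ by $h^{-2}r^{-\alpha_j}$. This multiplies the norm of $Y_\theta^h$ by $h^{-2}r^{-\alpha_\theta}$. Since $\alpha_j<1$, the upper bound in Lemma 11 is at most $C(r/n)^{\alpha_j}$. After the rescaling we therefore have
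$$e_n(T_j^h)\le Ch^{-2}n^{-\alpha_j},\qquad e_{4^h}(T_\theta^h)\ge\tfrac18h^{-2}2^{-h\alpha_\theta},\tag{6}$$
the second inequality holding for all sufficiently large $h$.

Let $X_j$ be the $\ell_1$-sum of the spaces $X_j^h$, let $Y_j$ be the $c_0$-sum of the spaces $Y_j^h$, and let $T=\bigoplus_hT^h$.

Given $n$, put $n_h=\lfloor n/h^2\rfloor$. By (6), the image of the unit ball under $T_j^h$ is covered by $2^{n_h}$ balls of radius
$$Ch^{-2}(h^2/n)^{\alpha_j}\le Cn^{-\alpha_j}.$$
When $n_h=0$ we take the ball centred at $0$. Since $\sum n_h\le2n$, the product of these coverings shows that $e_{2n+1}(T_j)\le Cn^{-\alpha_j}$. If $\alpha_j=1$, these estimates acquire the factor $\log^5(n+1)$.

The coordinate injections and projections are contractions at both endpoints, and hence at $\theta$. Therefore $e_n(T_\theta)\ge e_n(T_\theta^h)$ for every $h$. For large $n$, choose $h$ with $n\le4^h<4n$ and apply (6). The remaining values of $n$ follow by monotonicity. ∎

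*Remark.* The norms in Lemma 11 also make sense for $s=-1$. If $Z$ is the $c_0$-sum of the corresponding rescaled spaces, then $Y_0=[Z,Y_1]_{1/2}$. So the example satisfies the hypothesis of Theorem 11 of [9]. That hypothesis guarantees compactness, but it does not preserve the rate. Lemma 11 also shows that the classical inequality quoted in the introduction fails for the complex method, even if its indices are dilated by a constant or by a power of the logarithm.

*Remark.* Some points are left open. We do not know whether the logarithm in Theorem 7 is necessary. In the mixed case $\alpha_0>1\ge\alpha_1>0$, for general couples, we obtain only the exponent $(1-\theta)\alpha_0$. Finally, we have proved that the threshold $1/p+1/q-1$ is sharp only for $p=q=1$. If $X_0$ is a UMD-space, then it has nontrivial type, so the threshold drops below $1$. It would be interesting to know whether it then disappears altogether.
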